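\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\icname}{\textsc{Interval Completion}\xspace}
\newcommand{\Cfam}{\mathcal{C}}
\newcommand{\Kfam}{\mathcal{K}}
\newcommand{\Lfam}{\mathcal{L}}
\newcommand{\Sfam}{\mathcal{S}}
\newcommand{\Tfam}{\mathcal{T}}
\newcommand{\app}{\ensuremath{\spadesuit}}

\title{An ETH-tight parameterized algorithm for\\ \textsc{Interval Completion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \icname problem asks whether an $n$-vertex graph has an interval supergraph with at most $k$ additional edges.
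Bliznets, Fomin, Pilipczuk and Pilipczuk [SODA 2016; ACM Trans.\ Algorithms 2018] solved it in time $2^{\Oh(\sqrt{k}\log k)}n^{\Oh(1)}$.
They asked whether the logarithm can be removed from the exponent, and whether the Exponential Time Hypothesis (ETH) forces an exponent of order $\sqrt{k}$.
We answer both questions affirmatively.
We give a deterministic algorithm with running time $2^{\Oh(\sqrt{k})}n^{\Oh(1)}$, and we show that ETH excludes running time $2^{o(\sqrt{k})}n^{\Oh(1)}$, even on split graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \icname consists of a graph $G$ and an integer $k$. The question is whether we can add at most $k$ edges to $G$ so that it becomes the intersection graph of a family of intervals.
The problem is NP-complete, and it is equivalent to minimizing the profile of a sparse symmetric matrix.
Kaplan, Shamir and Tarjan~\cite{KST} asked whether it is fixed-parameter tractable.
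Villanger, Heggernes, Paul and Telle~\cite{VHPT} proved that it is, with running time $k^{2k}n^{\Oh(1)}$, and Cao~\cite{Cao} lowered the dependence on the parameter to $6^k$.
The fastest algorithm so far is due to Bliznets, Fomin, Pilipczuk and Pilipczuk~\cite{BFPP} and runs in time $2^{\Oh(\sqrt{k}\log k)}n^{\Oh(1)}$.
The same bound had been obtained for \textsc{Chordal Completion} by Fomin and Villanger~\cite{FV}.

The paper~\cite{BFPP} ends with two directions for further work.
The first is to find a polynomial kernel.
Sheng, Bai and Xiao~\cite{SBX} have recently given one, with $\Oh(k^{36})$ vertices and output parameter $\Oh(k^{48})$; it does not improve the exponent above.
The second is to determine the right exponent: can the factor $\log k$ be removed, and is $\sqrt{k}$ necessary under the Exponential Time Hypothesis (ETH)~\cite{IPZ}?
For feedback arc sets in tournaments the corresponding logarithm was removed by Feige~\cite{Feige} and by Karpinski and Schudy~\cite{KS}.

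There has been partial progress on the lower bound.
Bliznets, Cygan, Komosa, Mach and Pilipczuk~\cite{BCKMP} showed that ETH rules out time $2^{\Oh(k^{1/4}/\log^c k)}n^{\Oh(1)}$ for \icname, for some constant $c$.
To rule out $2^{o(\sqrt{k})}n^{\Oh(1)}$ they needed a further hypothesis on the hardness of approximating \textsc{Minimum Bisection}.
Cao and Sandeep~\cite{CS} used ETH alone to exclude $2^{\Oh(k^{1/2-\delta})}n^{\Oh(1)}$ for \textsc{Chordal Completion} and every $\delta>0$, but their reduction does not cover interval graphs.

\paragraph{Our results and techniques.}
We determine the exponent up to a constant factor.

\begin{theorem}\label{thm:main}
\icname can be solved deterministically in time $2^{\Oh(\sqrt{k})}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Unless ETH fails, \icname cannot be solved in time $2^{o(\sqrt{k})}\cdot n^{\Oh(1)}$, even on split graphs.
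\end{theorem}

The algorithm keeps the two-phase plan of~\cite{BFPP,FV}, which goes back to Bouchitt\'e and Todinca~\cite{BT}.
It first lists candidates for the \emph{sections} of an optimal solution, that is, the sets of intervals passing through a point. It then assembles a solution by dynamic programming.
In~\cite{BFPP} both phases choose $\Oh(\sqrt{k})$ objects among $k^{\Oh(1)}$ possibilities, so each phase produces a logarithm, and it would still do so if $n$ were polynomial in $k$.
We replace both phases.

For the first phase it is no longer enough to use inclusion-wise minimality, as~\cite{BFPP} does when listing sections.
Take a star with center $c$ and $m$ legs $c\,a_i\,b_i$.
We may draw any $\lfloor\sqrt{m}\rfloor$ of the vertices $b_i$ to the left of $c$, let their neighbors $a_i$ run over the left endpoint of $c$, and draw the other legs one after another inside $c$.
Each choice gives a minimal completion with $\Theta(m)$ edges, and together they have $m^{\Omega(\sqrt{m})}$ different sections.
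We therefore use that the solution has minimum size.
This lets us replace the choice of $\sqrt{k}$ objects among $k^{\Oh(1)}$ by choices of $s$ objects among $\Oh(k/s)$, for a range of values $s=\Oh(\sqrt{k})$.
Such a choice has only $2^{\Oh(\sqrt{k})}$ outcomes, and far fewer when $s$ is small.

For the second phase we show that no exponential guessing is needed.
Given a family containing the sections of a suitable optimal solution, we find an optimal solution in time polynomial in $n$ and the size of the family.

We take several things from~\cite{BFPP}: the language of events and sections, the use of nearby vertices with few added edges as landmarks, a reduction rule for modules together with a counting lemma (Lemma~\ref{lem:reduce}), and the idea of pushing a component towards a smaller section.
More specific credits are given where they apply.
The kernel of~\cite{SBX} is not used.

\paragraph{Organisation of the paper.}
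Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:overview} outlines the algorithm.
Sections~\ref{sec:walls} and~\ref{sec:components} develop two tools, which Section~\ref{sec:sections} combines to list the sections.
Section~\ref{sec:dp} contains the dynamic programming and completes the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conc} mentions open problems.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graph notation.}
The input graph is $G$, with vertex set $V=\{v_1,\ldots,v_n\}$.
Neighbors, and the neighborhoods $N(v)$, $N[v]$ and $N(X)=\bigcup_{v\in X}N(v)\setminus X$, are taken in $G$ unless another graph is named.
We identify a connected component with its vertex set.
A \emph{module} is a set $X$ such that $N(v)\setminus X$ is the same for all $v\in X$.
Logarithms are binary.

\paragraph{Interval models.}
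Each vertex $v$ has two \emph{events}, its \emph{start} $\alpha_v$ and its \emph{end} $\omega_v$.
A \emph{model for $G$} is a linear order $\sigma$ of the $2n$ events in which $\alpha_u$ precedes $\omega_v$ whenever $u\in N[v]$.
The intervals from $\alpha_v$ to $\omega_v$ define an interval supergraph $H_\sigma$ of $G$, and every interval supergraph on $V$ arises in this way.

For $0\le p\le 2n$, the \emph{gap} $p$ is the place after the first $p$ events.
It splits $V$ into the set $L_p$ of vertices that end before $p$, the set $R_p$ of vertices that start after $p$, and the set $\Omega_p$ of all other vertices, called the \emph{section} at $p$.
In $H_\sigma$ the section is a clique, and there is no edge between $L_p$ and $R_p$.
For $p\le q$ we write $M(p,q)=R_p\cap L_q$.

A \emph{valley} is a gap with an end directly before it and a start directly after it. The gaps $0$ and $2n$ also count as valleys.
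Between two consecutive valleys there is a \emph{run} of starts followed by a run of ends, and the gap between these two runs is a \emph{peak}.
Permuting the events of a run does not change $H_\sigma$.

Given $A,B\subseteq V$, we call a component $C$ of $G-(A\cup B)$ \emph{two-sided} if $N(C)\not\subseteq A$ and $N(C)\not\subseteq B$.%
\footnote{The short proofs of the three lemmas marked with \app{} are in the appendix.}

\begin{lemma}[\app]\label{lem:twosided}
Let $p\le q$ be gaps, and let $\Omega_p\subseteq A\subseteq\Omega_p\cup L_p$ and $\Omega_q\subseteq B\subseteq\Omega_q\cup R_q$.
Then $M(p,q)$ is a union of components of $G-(A\cup B)$, and it contains all the two-sided ones.
\end{lemma}

\paragraph{Interval completion.}
A \emph{solution} to $(G,k)$ is a set of at most $k$ non-edges whose addition makes $G$ an interval graph.
The instance is \emph{reduced} if there is no set $X$ such that $2k+3$ components of $G-X$ are modules of $G$ with the same neighborhood.

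\begin{lemma}[{\cite[Lemmas 4.2, 4.4 and 4.6]{BFPP}}]\label{lem:reduce}
\leavevmode
\begin{enumerate}[(a)]
\item In polynomial time one can either correctly reject $(G,k)$ or compute an equivalent reduced instance $(G',k)$. The graph $G'$ is obtained by repeatedly deleting one of $2k+3$ modules as above, and every solution to $(G',k)$ is a solution to $(G,k)$.
\item Let $(G,k)$ be a reduced YES-instance, let $A\subseteq V$, and let $r$ be a positive integer. Then at most $12kr+4k+18r+4$ components of $G-A$ contain a vertex $v$ with $|A\setminus N(v)|\le r$.
\end{enumerate}
\end{lemma}

We add a universal vertex, which does not change the set of solutions, and then apply part~(a), which never deletes this vertex.
So we may assume that $G$ is connected and $(G,k)$ is reduced.
We also assume $2\le k\le n^2$, as otherwise the problem is solvable in polynomial time.

To break ties, give $v_i$ the weight $\gamma(v_i)=1+2^{i-n-2}/n^2$, and let $\gamma(X)=\sum_{v\in X}\gamma(v)$.
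Distinct subsets of $V$ have distinct weights.
Fix a model $\sigma$ for $G$ that minimizes
\begin{equation}\label{eq:weight}
\sum_{uv\in E(H_\sigma)}\gamma(u)\gamma(v),
\end{equation}
with every run of starts sorted by increasing index and every run of ends sorted by decreasing index.
We call $\sigma$ the \emph{reference model} and put $H=H_\sigma$.
The sum~\eqref{eq:weight} exceeds the number of its terms by less than one, so $H$ has the minimum number of edges among the interval supergraphs of $G$.
The weights appear only in the analysis.
Gaps and sections refer to $\sigma$ unless we say otherwise.
The sorting of runs is used only at the end of Section~\ref{sec:sections}, so each of our lemmas also holds with left and right exchanged.

The next lemma collects the minimality arguments of \cite[Lemmas 5.4 and 5.6]{BFPP}.

\begin{lemma}[\app]\label{lem:tight}
\leavevmode
\begin{enumerate}[(a)]
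\item For every valley $x$ we have $\Omega_x=N(L_x)=N(R_x)$.
\item If $w$ starts and $v$ ends between the same two consecutive valleys, then $w\in N[v]$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\app]\label{lem:move}
Let $C\subseteq V$ be nonempty and let $z$ be a gap with $N(C)\subseteq\Omega_z$.
Then some $u\in C$ satisfies $|N_H(u)\setminus C|\le|\Omega_z|$.
\end{lemma}

From here to the end of Section~\ref{sec:sections}, the analysis assumes that $(G,k)$ is a YES-instance.
Thus there are at most $k$ \emph{fill edges}, that is, edges of $H$ that are not in $G$.
For an integer $s\ge0$, a vertex is \emph{$s$-cheap} if it is incident with at most $s$ fill edges, and \emph{$s$-expensive} otherwise.
At most $2k/(s+1)$ vertices are $s$-expensive.
We put $\kappa=\lfloor\sqrt{k}\rfloor$.

\paragraph{Descriptions.}
We measure branching in bits.
When a lemma says that $Y$ \emph{can be described with $b$ bits given $X$}, it asserts that there is a polynomial-time algorithm, the \emph{decoder}, that outputs $Y$ on input $G$, $k$, $X$ and a suitable string of at most $b$ bits.
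The string may depend on $\sigma$, but the decoder has no access to $\sigma$ or its gaps.
Our decoders always know how many bits to read next, so lengths add up when descriptions are combined.

Lengths are expressed through the function
\[
\phi(s)=s\log\frac{8\sqrt{k}}{s},\qquad \phi(0)=0,
\]
which is increasing on $[0,2\sqrt{k}]$.
For $1\le s\le2\sqrt{k}$ we use the following facts.
\begin{enumerate}[(F1)]
\item We have $\frac12\log k\le\phi(s)\le4\sqrt{k}$. In particular, naming one of $k^{\Oh(1)}$ known objects takes $\Oh(\phi(s))$ bits.
\item If $s\le\sqrt{k}$, then $\phi(s/8)=\frac{s}{8}\bigl(\log\frac{8\sqrt{k}}{s}+3\bigr)\le\phi(s)/4$.
\item A subset of at most $2s$ elements of a known set of size $\Oh(k/s)$ can be described with $\Oh(\phi(s))$ bits, by its rank among all such subsets. This follows from the inequality $\sum_{i\le a}\binom{b}{i}\le(eb/a)^a$ for $1\le a\le b$.
\end{enumerate}

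\section{Overview of the algorithm}\label{sec:overview}

\subsection{Describing a section}

The first phase describes the section at any valley $x$ with $\Oh(\sqrt{k}+\log n)$ bits. Trying all strings of this length then lists these sections, and the other sections are easily derived from them.

The central task is the following. We know a set $K$ that misses at most $s$ vertices of $\Omega_x$, and we want to describe the missing vertices with $\Oh(\phi(s))$ bits.
We take the nearest $\lfloor s/8\rfloor$-cheap vertex on each side of $x$.
The neighborhood of such a vertex misses at most $s/8$ vertices of the section at the adjacent valley, and we find those recursively.
This gives two sets $A$ and $B$, called \emph{walls}, that cut out a set $M$ of vertices around $x$.
Only $\Oh(k/s)$ vertices of $M$ lie outside $K$.

Each missing vertex lies in a wall or in $M$.
Section~\ref{sec:walls} finds those in a wall, using a maximal matching of size $\Oh(\sqrt{k})$.
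Those in $M$ could be named by (F3) if we knew $M$.
However, we only recognize its two-sided components. A component attached to just one wall may lie on either side of it.
Section~\ref{sec:components} shows how to identify the components of this kind that meet $\Omega_x$, and this is where the first phase needs $H$ to be minimum.
The description length then satisfies $T(s)\le2T(\lfloor s/8\rfloor)+\Oh(\phi(s))$, which gives $T(s)=\Oh(\phi(s))$.

The recursion names many vertices, so we cannot spend $\log n$ bits on each.
Before it starts, we confine it to a set of $\Oh(k^3)$ vertices.

\subsection{Dynamic programming}

Regard the weight of $\Omega_p$ as the height of the model at $p$.
We cut the model into \emph{arches}, which are stretches that are higher everywhere inside than at both ends.
If a component inside an arch is attached only to the section at one end, then optimality forces it to reach the other end.
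Hence there are at most two such components, and the two end sections almost determine the contents of the arch.
This leaves $\Oh(n^2)$ states for each pair of sections.

\section{Walls}\label{sec:walls}

In this section we recover the part of a section that lies in a known set of the following kind.

\begin{definition}\label{def:wall}
A set $B\subseteq V$ is a \emph{wall} if there are gaps $y\le y'$ such that $B$ is disjoint from $L_y\cup R_{y'}$ and at most $\sqrt{k}$ vertices lie outside $L_y\cup B\cup R_{y'}$.
It \emph{flanks} a valley $x$ if it is disjoint from $L_x$ or from $R_x$.
\end{definition}

We use two kinds of walls.
\begin{enumerate}[(W1)]
\item A section with at most $\sqrt{k}$ of its vertices removed is a wall, with $y=y'$.
\item If $c$ is $\kappa$-cheap and $N[c]\subseteq B\subseteq N_H[c]$, then $B$ is a wall. Here $y$ is the gap just after $\alpha_c$ and $y'$ is the gap just before $\omega_c$, so that $V\setminus(L_y\cup R_{y'})=N_H[c]$.
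\end{enumerate}

\begin{theorem}\label{thm:wall}
Let $B$ be a wall that flanks a valley $x$.
\begin{enumerate}[(a)]
\item Let $K\subseteq V$ and let $1\le s\le\kappa$ be an integer with $|(\Omega_x\cap B)\setminus K|\le s$. Then $(\Omega_x\cap B)\setminus K$ can be described with $\Oh(\phi(s))$ bits given $B$, $K$ and $s$.
\item The set $\Omega_x\cap B$ can be described with $\Oh(\sqrt{k}+\log n)$ bits given $B$.
\end{enumerate}
\end{theorem}

By symmetry we assume $B\cap L_x=\emptyset$. Both parts rely on one lemma.

\begin{lemma}\label{lem:list}
Let $Q\subseteq B$ and let $g\ge1$ be an integer such that every vertex of $L_x$ has at most $g$ neighbors in $Q$.
From $B$, $Q$ and $g$ one can compute in polynomial time a list of $\Oh(g+\sqrt{k})$ subsets of $Q$, each of size at most $g$, such that $\Omega_x\cap Q$ is the union of some of them.
\end{lemma}

\begin{proof}
Let $P$ be the set of vertices outside $B$ with at most $g$ neighbors in $Q$, so that $L_x\subseteq P$.
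Compute a maximal matching $u_1w_1,\ldots,u_mw_m$ among the edges of $G$ between $P$ and $Q$, where $u_i\in P$.
The list consists of all sets $\{w_i\}$ and $N(u_i)\cap Q$.

Let $w\in\Omega_x\cap Q$. By Lemma~\ref{lem:tight}(a) it has a neighbor $u\in L_x$, and by maximality $w=w_i$ or $u=u_i$ for some $i$.
In both cases a listed set contains $w$ and is contained in $\Omega_x$.

It remains to bound $m$. Let $y\le y'$ be as in Definition~\ref{def:wall}.
Renumber the matching so that the vertices $u_i$ in $L_y$ are $u_1,\ldots,u_t$, in the order of their ends.
For $i<j\le t$, the vertex $w_i$ starts before $\omega_{u_i}$ and ends after $y$. Its interval therefore contains $\omega_{u_j}$, and $u_jw_i\in E(H)$.
At most $tg$ of these $\binom{t}{2}$ pairs are edges of $G$. Hence $\binom{t}{2}\le tg+k$, and so $t\le2g+1+\sqrt{2k}$.
The same bound holds for the vertices $u_i$ in $R_{y'}$, and there are at most $\sqrt{k}$ others.
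\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
For (a), apply Lemma~\ref{lem:list} with $Q=B\setminus K$ and $g=s$. This is allowed because all neighbors of $L_x$ in $Q$ belong to $\Omega_x$.
The list has $\Oh(\sqrt{k})=\Oh(k/s)$ members, and $\Omega_x\cap Q$ is the union of at most $s$ of them. We name these by (F3).

For (b), one bit tells whether $\Omega_x$ is empty.
If it is not, we name the vertex $v$ that ends just before $x$.
Then $N(v)\cap B\subseteq\Omega_x\subseteq N_H(v)$, so we only have to find the at most $k$ vertices of $\Omega_x$ in $Q_0=B\setminus N(v)$.
Apply Lemma~\ref{lem:list} to $Q_0$ with $g=k$, and let $W$ be the union of the list.
Then $\Omega_x\cap Q_0\subseteq W\subseteq Q_0$ and $|W|=\Oh(k^2)$.

As in \cite[Lemma 4.5]{BFPP}, there are at most $2k+(2|W|+1)^2$ different sets $N(u)\cap W$ with $u\notin W$.
Indeed, if $u$ is $0$-cheap, then this set is determined by the places of $\alpha_u$ and $\omega_u$ among the events of $W$.
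So each of these sets can be named with $\Oh(\log k)$ bits.

Put $Q=W$ and go through $L_x$ from the last end to the first.
Whenever the current vertex has more than $\kappa$ neighbors in $Q$, select it and delete these neighbors from $Q$.
Let $u_1,\ldots,u_t$ be the selected vertices, in this order.
A vertex $w$ deleted because of $u_j$ lies in $\Omega_x$ and starts before $\omega_{u_j}$.
So for every $i<j$ it is adjacent to $u_i$ in $H$, and $u_iw$ is a fill edge since $w$ was not deleted earlier.
It follows that $\binom{t}{2}\sqrt{k}\le k$, that is, $t=\Oh(k^{1/4})$.

We name the sets $N(u_j)\cap W$ with $\Oh(k^{1/4}\log k)=\Oh(\sqrt{k})$ bits.
The decoder now knows the final set $Q$, and it knows that $W\setminus Q\subseteq\Omega_x$.
Lemma~\ref{lem:list} applies to $Q$ with $g=\kappa$ and gives a list of $\Oh(\sqrt{k})$ sets. One bit for each of them describes $\Omega_x\cap Q$.
\end{proof}

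\section{Components attached to a wall}\label{sec:components}

The goal of this section is to identify $t$ components that cross a valley with $\Oh(\phi(t)+\log k)$ bits, where naming them one at a time would take $\Oh(t\log k)$.

\begin{theorem}\label{thm:components}
Let $B$ be a wall that flanks a valley $x$, and let $\Cfam$ be a family of $\Oh(k^3)$ components of $G-B$.
Let $\Tfam\subseteq\Cfam$ consist of $t$ components, each of which meets $\Omega_x$.
Then $t\le2\sqrt{k}$, and $\Tfam$ can be described with $\Oh(\phi(t)+\log k)$ bits given $B$ and $\Cfam$.
\end{theorem}

Vertices of $\Omega_x$ from different components are joined by fill edges. Hence $\binom{t}{2}\le k$, which gives $t\le2\sqrt{k}$.
For the rest of the proof we assume $B\cap L_x=\emptyset$, by symmetry.

\subsection{Two measures of a component}

For $C\in\Cfam$ define
\[
\mu(C)=\min_{u\in C}|N(u)\cap B|,\qquad
\ell(C)=\min\{|\Omega_z| : z\text{ is a gap and }N(C)\subseteq\Omega_z\},
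\]
with $\ell(C)=\infty$ if there is no such gap.
Thus $\ell(C)$ is the size of the smallest section to which all of $C$ could be moved.
The decoder can compute $\mu$, but not $\ell$.

Components that cross the same valley overlap one another, and this creates many fill edges.
An optimal model accepts this only if moving them would be no better, so $\ell-\mu$ must be large for most of them.
The following lemma finds one threshold that witnesses this for many components at once.

\begin{lemma}\label{lem:threshold}
Consider any $t$ components of $\Cfam$ that meet $\Omega_x$, and suppose that $d=\lfloor t^3/(2^{10}k)\rfloor$ is positive.
Then $d\le t/256\le\sqrt{k}$, and there is an integer $\theta\ge0$ such that at least $d$ of these components satisfy $\mu(C)\le\theta$ and $\ell(C)>\theta+2d$.
\end{lemma}

\begin{proof}
From $t^2\le4k$ we get $1\le d\le t/256\le\sqrt{k}$.
Put $r=\lfloor t/4\rfloor\ge t/8$ and $b=|\Omega_x\cap B|$, and choose $w_C\in C\cap\Omega_x$ in each of the $t$ components.
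Mark the $r$ components with the earliest first events, the $r$ components with the latest last events, and the $r$ components for which $w_C$ has the most fill edges.
At least $t/4$ components stay unmarked. We claim that each unmarked $C$ satisfies
\begin{equation}\label{eq:three}
\mu(C)\le b,\qquad \ell(C)\ge b-\lfloor8k/t\rfloor,\qquad \ell(C)\ge\mu(C)+r.
\end{equation}

By Lemma~\ref{lem:tight}(a), $w_C$ has a neighbor $u\in L_x$. Since $u\notin B$, we have $u\in C$. All neighbors of $u$ in $B$ lie in $\Omega_x$, which gives the first inequality.

The vertex $w_C$ has at most $2k/(r+1)\le8k/t$ fill edges and is adjacent in $H$ to all of $\Omega_x\cap B$. As $\ell(C)\ge|N(C)|\ge|N(w_C)\cap B|$, the second inequality follows.

For the third, take any $u\in C$.
Suppose first that $u$ starts before $x$, and let $C'$ be one of the $r$ components with the earliest first events.
The event $\alpha_u$ lies between the first and the last event of $C'$, because $C'$ meets $\Omega_x$.
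Since $C'$ is connected, some interval of $C'$ contains $\alpha_u$, and so there is a fill edge from $u$ to $C'$.
If $u$ starts after $x$, the same argument applies to the $r$ components with the latest last events.
Hence $|N_H(u)\setminus C|\ge\mu(C)+r$ for every $u\in C$, and Lemma~\ref{lem:move} gives the third inequality.

Let $a=b-\lfloor8k/t\rfloor-r$, and put $\theta_C=\max(\mu(C),a)$ for each unmarked $C$.
By~\eqref{eq:three} we have $\theta_C\in[a,b]$ and $\ell(C)\ge\theta_C+r$.
Since $b-a\le9k/t$ and $r/2\ge t/16$, we can cover $[a,b]$ by at most $144k/t^2+1\le148k/t^2$ intervals of length $r/2$.
One of them contains $\theta_C$ for at least $t^3/(592k)\ge d$ unmarked components.
Let $\theta$ be the largest of these values $\theta_C$.
Each of these components satisfies $\mu(C)\le\theta$ and $\ell(C)\ge\theta+r/2>\theta+2d$.
\end{proof}

\subsection{A short list of candidates}

Next we show that few components satisfy the conclusion of Lemma~\ref{lem:threshold}, and that the decoder can find a small family containing them.

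\begin{lemma}\label{lem:container}
Let $\theta\ge0$ and $1\le d\le\sqrt{k}$ be integers.
There is a family $\Kfam\subseteq\Cfam$ of size at most $7k/d$ that contains every $C\in\Cfam$ with $\mu(C)\le\theta$ and $\ell(C)>\theta+2d$, and that can be described with $\Oh(\phi(d))$ bits given $B$, $\Cfam$ and $d$.
\end{lemma}

\begin{proof}
Let $\Cfam_\theta=\{C\in\Cfam:\mu(C)\le\theta\}$, and let $y\le y'$ be as in Definition~\ref{def:wall}.
Call $C\in\Cfam_\theta$ \emph{left-light} if $C\subseteq L_y$ and all its vertices are $d$-cheap. Define \emph{right-light} in the same way with $R_{y'}$.
A component contained in $L_y\cup R_{y'}$ lies in one of these two sets. So all but at most $\sqrt{k}+2k/d$ members of $\Cfam_\theta$ are left-light or right-light.

\begin{claim}
There is a section $D_1$ with $|D_1|\le\theta+2d$ that contains $N(C)$ for all but at most $d+1$ left-light components $C$.
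Moreover, there is a set $D_1'\subseteq D_1$ with $|D_1\setminus D_1'|\le d$ that is empty or equal to $N(C')$ for some $C'\in\Cfam$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\lrcorner$}
If there are at most $d+1$ left-light components, take $D_1=D_1'=\Omega_0=\emptyset$.
Otherwise choose in each of them a vertex with at most $\theta$ neighbors in $B$.
Let $u$ be the chosen vertex that ends last, and let $z\le y$ be the gap just after $\omega_u$.
We have $\Omega_z\subseteq N_H(u)$ and $u$ is $d$-cheap. Hence $|\Omega_z\cap B|\le\theta+d$, and at most $d+1$ components of $G-B$ meet $\Omega_z$.

Let $\Lfam$ be the nonempty family of left-light components that avoid $\Omega_z$.
Each of them has its chosen vertex in $L_z$, and so it is contained in $L_z$.
Let $u'$ be the vertex of $\bigcup\Lfam$ that ends last, let $C'$ be its component, and let $z'\le z$ be the gap just after $\omega_{u'}$.
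Every $C\in\Lfam$ satisfies $C\subseteq L_{z'}\subseteq L_z\subseteq L_y$, while $N(C)\subseteq B$ avoids $L_y$. Therefore
\[
N(C)\subseteq\Omega_{z'}\cap\Omega_z\cap B.
\]
Take $D_1=\Omega_{z'}$ and $D_1'=N(C')$.
Every vertex of $D_1\setminus D_1'$ is joined to $u'$ by a fill edge. Thus $|D_1\setminus D_1'|\le d$ and $|D_1|\le|\Omega_z\cap B|+d\le\theta+2d$.
\end{proof}

Define $D_2$ and $D_2'$ symmetrically for the right-light components, and put
\[
\Kfam=\{C\in\Cfam_\theta : N(C)\not\subseteq D_1\text{ and }N(C)\not\subseteq D_2\}.
\]
Then $|\Kfam|\le\sqrt{k}+2k/d+2(d+1)\le7k/d$.
Every $C\in\Cfam_\theta\setminus\Kfam$ has $\ell(C)\le\theta+2d$, so $\Kfam$ contains the required components.

We now describe $\Kfam$.
The decoder can sort $\Cfam$ by $\mu$, so $\Cfam_\theta$ is determined by its size. This size and the sets $D_1'$ and $D_2'$ take $\Oh(\log k)$ bits.
The decoder then scans $\Cfam_\theta$, enlarging the sets $D_j'$ and keeping $D_j'\subseteq D_j$.
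If the current component $C$ has $N(C)\subseteq D_1'$ or $N(C)\subseteq D_2'$, then $C\notin\Kfam$ and nothing is read.
Otherwise the decoder reads a symbol from $\{0,1,2\}$.
The symbol $0$ means that $C\in\Kfam$.
A symbol $j\in\{1,2\}$ means that $N(C)\subseteq D_j$, and the decoder adds $N(C)$ to $D_j'$.

There are at most $7k/d$ zeros. Each other symbol strictly enlarges some $D_j'$, so there are at most $2d$ of those.
Pad the sequence with zeros to length $\lfloor7k/d\rfloor+2d=\Oh(k/d)$.
By (F3), the positions and values of its nonzero symbols take $\Oh(\phi(d))$ bits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}

We write down $t$ and then name the members of $\Tfam$ in rounds.
Suppose that $i\ge1$ of them are still unnamed, and let $d=\lfloor i^3/(2^{10}k)\rfloor$.
If $d=0$, we name one of them directly, with $\Oh(\phi(1))$ bits.
Otherwise we apply Lemma~\ref{lem:threshold} to the unnamed components, and then Lemma~\ref{lem:container} with the resulting $\theta$.
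This describes a family of at most $7k/d$ components that contains at least $d$ unnamed members of $\Tfam$. We name $d$ of them by (F3).

In both cases the round names $d'=\max(d,1)$ components and uses $\Oh(\phi(d'))$ bits.
As $d'\ge i^3/(2^{11}k)$ and $i\le2\sqrt{k}$, we have
\[
\frac{\phi(d')}{d'}=\log\frac{8\sqrt{k}}{d'}\le5+3\log\frac{8\sqrt{k}}{i}\le6\log\frac{8\sqrt{k}}{i}.
\]
Charge the cost of the round equally to the numbers $i,i-1,\ldots,i-d'+1$.
Each $j\in\{1,\ldots,t\}$ is charged once, and receives $\Oh(\log(8\sqrt{k}/j))$ bits.
Since $t!\ge(t/e)^t$,
\[
\sum_{j=1}^t\log\frac{8\sqrt{k}}{j}\le t\log\frac{8e\sqrt{k}}{t}=\Oh(\phi(t)).
\]
This proves the theorem.\qed

\section{Listing sections}\label{sec:sections}

We now combine Theorems~\ref{thm:wall} and~\ref{thm:components} to obtain the first phase of the algorithm.

\begin{theorem}\label{thm:sections}
Given a reduced instance $(G,k)$, one can compute in time $2^{\Oh(\sqrt{k})}n^{\Oh(1)}$ a family $\Sfam$ of subsets of $V$ that contains every section of the reference model whenever $(G,k)$ is a YES-instance.
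\end{theorem}

\subsection{Windows}

\begin{definition}
A \emph{left border} is a pair $(p,A)$, where $p$ is a valley and $A$ is a wall with $\Omega_p\subseteq A\subseteq\Omega_p\cup L_p$.
A \emph{right border} is a pair $(q,B)$, where $q$ is a valley and $B$ is a wall with $\Omega_q\subseteq B\subseteq\Omega_q\cup R_q$.
They form a \emph{window around} a valley $x$ if $p\le x\le q$.
The \emph{interior} of the window is $M=M(p,q)$.
\end{definition}

In such a window $A$ avoids $R_x$ and $B$ avoids $L_x$, so both walls flank $x$.
A vertex of $\Omega_x$ that starts before $p$ lies in $\Omega_p$, and one that ends after $q$ lies in $\Omega_q$. Hence
\begin{equation}\label{eq:sandwich}
A\cap B\subseteq\Omega_x\subseteq A\cup M\cup B.
\end{equation}

\begin{lemma}\label{lem:interior}
Consider a window around a valley $x$ as above, and a set $U\supseteq M$ of size $\Oh(k^3)$.
Let $Y\subseteq\Omega_x\cap M$ have at most $s$ elements, where $1\le s\le2\sqrt{k}$.
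Then some set $M'$ with $Y\subseteq M'\subseteq M$ can be described with $\Oh(\phi(s))$ bits given $A$, $B$ and $U$.
\end{lemma}

\begin{proof}
Let $M'$ be the union of those components of $G-(A\cup B)$ that are two-sided or meet $Y$.
By Lemma~\ref{lem:twosided} we have $Y\subseteq M'\subseteq M$.
The decoder finds the two-sided components by itself.
Let $\Cfam$ be the family of components $C\subseteq U$ of $G-(A\cup B)$ with $N(C)\subseteq B$.
These are also components of $G-B$, and at most $s$ of them meet $Y$.
Theorem~\ref{thm:components} describes the latter with $\Oh(\phi(s))$ bits.
The components with $N(C)\subseteq A$ are handled in the same way.
\end{proof}

\subsection{Windows containing only expensive vertices}

Fix a valley $x$. We build a window around $x$ from the nearest events of cheap vertices.

\begin{lemma}\label{lem:border}
Let $s\in\{0,\kappa\}$, and suppose that some event before $x$ belongs to an $s$-cheap vertex.
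Let $z$ be the owner of the last such event, and let $p\le x$ be the first valley after that event.
Then $|\Omega_p\setminus N[z]|\le s$.
Moreover, there is a left border $(p,A)$ such that all vertices of $A\setminus\Omega_p$ are $s$-expensive and $A$ can be described with $\Oh(\sqrt{k}+\log n)$ bits given $z$ and $\Omega_p\setminus N[z]$.
\end{lemma}

\begin{proof}
Let $p'$ be the valley preceding $p$, and let $\Omega$ be the section at the peak between them.
Then $z\in\Omega$, so $\Omega_{p'}\cup\Omega_p\subseteq\Omega\subseteq N_H[z]$. This gives the first claim.
The set $N[z]$ is a wall by (W2). One bit tells the decoder whether the event is $\omega_z$ or $\alpha_z$.

If it is $\omega_z$, then $N[z]$ avoids $R_p$, and Theorem~\ref{thm:wall}(b) describes $\Omega_p\cap N[z]$. We take $A=\Omega_p$.

If it is $\alpha_z$, then $N[z]$ avoids $L_{p'}$, and Theorem~\ref{thm:wall}(b) describes $\Omega_{p'}\cap N[z]$.
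We also name a vertex $v$ that ends between $p'$ and $p$.
By Lemma~\ref{lem:tight}(b), $\Omega\subseteq\Omega_{p'}\cup N[v]$.
On the other hand, a vertex of $N[v]\cap N[z]$ starts before $p$ and ends after $p'$, so it lies in $\Omega$. Therefore
\[
\Omega\cap N[z]=(\Omega_{p'}\cap N[z])\cup(N[v]\cap N[z]),
\]
and the decoder can compute $A=(\Omega\cap N[z])\cup(\Omega_p\setminus N[z])$.
We have $\Omega_p\subseteq A\subseteq\Omega\subseteq\Omega_p\cup L_p$ and $|\Omega\setminus A|\le s$. By (W1), $(p,A)$ is a left border.
Every vertex of $A\setminus\Omega_p$ ends after $\alpha_z$ and before $x$, so it is $s$-expensive.
\end{proof}

If no event before $x$ belongs to an $s$-cheap vertex, we use the left border $(0,\emptyset)$ instead.
We choose a right border $(q,B)$ symmetrically, and call the result the \emph{$s$-window} of $x$.
Every event between $p$ and $q$ belongs to an $s$-expensive vertex.
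A vertex of $A\setminus B$ either lies in $A\setminus\Omega_p$ or ends between $p$ and $q$, and symmetrically for $B\setminus A$.
So all vertices of $(A\triangle B)\cup M$ are $s$-expensive, and in the $s$-window
\begin{equation}\label{eq:small}
|(A\triangle B)\cup M|\le\frac{2k}{s+1}.
\end{equation}

Let $(p_0,A_0)$ and $(q_0,B_0)$ be the borders of the $0$-window of $x$.
For $s=0$ the set $\Omega_p\setminus N[z]$ in Lemma~\ref{lem:border} is empty.
Hence $A_0$ and $B_0$ can be described with $\Oh(\sqrt{k}+\log n)$ bits, given nothing.

\begin{lemma}\label{lem:universe}
From $A_0$ and $B_0$ one can compute in polynomial time a set $U$ of size $\Oh(k^3)$ that contains every vertex with an event between $p_0$ and $q_0$.
\end{lemma}

\begin{proof}
A vertex with exactly one event between $p_0$ and $q_0$ lies in $A_0\triangle B_0$, and a vertex with two lies in $M_0=M(p_0,q_0)$.
By~\eqref{eq:small}, both sets have at most $2k$ elements.
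Every vertex of $A_0\cap B_0$ starts before $p_0$ and ends after $q_0$, so it is adjacent in $H$ to all of $M_0$.
Thus a vertex of $M_0$ has at most $3k$ non-neighbors in $A_0\cup B_0$.

Let $U$ be the union of $A_0\triangle B_0$ and all components of $G-(A_0\cup B_0)$ that have at most $2k$ vertices and contain a vertex with at most $3k$ non-neighbors in $A_0\cup B_0$.
Lemma~\ref{lem:twosided} gives $M_0\subseteq U$. By Lemma~\ref{lem:reduce}(b) there are $\Oh(k^2)$ such components.
\end{proof}

\subsection{The recursion}

\begin{lemma}\label{lem:recursion}
Let $x'$ be a valley with $p_0\le x'\le q_0$. Let $K\subseteq V$, and let $0\le s\le\kappa$ be an integer with $|\Omega_{x'}\setminus K|\le s$.
Then $\Omega_{x'}\setminus K$ can be described with $\Oh(\phi(s))$ bits given $A_0$, $B_0$, $K$ and $s$.
\end{lemma}

\begin{proof}
We build the description recursively, and write $T(s)$ for its maximum length.
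If $s=0$ the set is empty, so $T(0)=0$.
Let $s\ge1$ and $s'=\lfloor s/8\rfloor$, and let $U$ be the set from Lemma~\ref{lem:universe}.

We first describe a window around $x'$.
If no $s'$-cheap vertex ends between $p_0$ and $x'$, we say so and take $(p,A)=(p_0,A_0)$.
Otherwise let $c$ be the last $s'$-cheap vertex to end there. It belongs to $U$, so we can name it with $\Oh(\log k)$ bits.
Let $p$ be the first valley after $\omega_c$.
Then $p_0\le p\le x'$ and $\Omega_p\subseteq N_H(c)$, so $|\Omega_p\setminus N[c]|\le s'$.
A recursive call describes $\Omega_p\setminus N[c]$ with $T(s')$ bits, and we put $A=N[c]\cup\Omega_p$.
This set is a wall by (W2), and it avoids $R_p$ because $c\in L_p$. Thus $(p,A)$ is a left border.
Symmetrically, the first $s'$-cheap vertex that starts between $x'$ and $q_0$ gives a right border $(q,B)$ with $x'\le q\le q_0$; if there is no such vertex, we take $(q_0,B_0)$.

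The interior $M$ of this window is contained in $U$.
A vertex of $M\setminus\Omega_{x'}$ ends between $p$ and $x'$ or starts between $x'$ and $q$, so it is $s'$-expensive. Consequently
\begin{equation}\label{eq:MK}
|M\setminus K|\le|M\setminus\Omega_{x'}|+|\Omega_{x'}\setminus K|\le\frac{2k}{s'+1}+s\le\frac{17k}{s}.
\end{equation}

By~\eqref{eq:sandwich}, the set $\Omega_{x'}\setminus K$ is the union of its intersections with $A$, $B$ and $M$.
Theorem~\ref{thm:wall}(a) describes the first two with $\Oh(\phi(s))$ bits.
Let $Y$ be the third. Lemma~\ref{lem:interior} describes a set $M'$ with $Y\subseteq M'\subseteq M$, using $\Oh(\phi(s))$ bits.
By~\eqref{eq:MK} and (F3), another $\Oh(\phi(s))$ bits describe $Y$ as a subset of $M'\setminus K$.

Altogether $T(s)\le2T(s')+\beta\phi(s)$ for an absolute constant $\beta$.
By (F2) we have $\phi(s')\le\phi(s)/4$, so induction gives $T(s)\le2\beta\phi(s)$.
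The recursion tree has $\Oh(s)$ nodes, and so the decoder runs in polynomial time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sections}}

We first describe $\Omega_x$, for an arbitrary valley $x$, with $\Oh(\sqrt{k}+\log n)$ bits.
The description begins with $A_0$ and $B_0$.

Let $(p,A)$ and $(q,B)$ be the borders of the $\kappa$-window of $x$, and let $M$ be its interior.
Every $0$-cheap vertex is $\kappa$-cheap. Hence $p_0\le p\le q\le q_0$ and $M\subseteq U$.
Unless $p=0$ and $A=\emptyset$, we describe $A$ in three steps.
We name the vertex $z$ of Lemma~\ref{lem:border}, we describe $\Omega_p\setminus N[z]$ by Lemma~\ref{lem:recursion} with $s=\kappa$, and we apply Lemma~\ref{lem:border}.
We describe $B$ in the same way. This takes $\Oh(\sqrt{k}+\log n)$ bits.

By~\eqref{eq:small}, the set $(A\triangle B)\cup M$ has at most $2\sqrt{k}$ elements.
Lemma~\ref{lem:interior} describes a set $M'$ with $\Omega_x\cap M\subseteq M'\subseteq M$, using $\Oh(\sqrt{k})$ bits.
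By~\eqref{eq:sandwich}, $\Omega_x$ consists of $A\cap B$ and a subset of $(A\triangle B)\cup M'$. At most $2\sqrt{k}$ further bits specify this subset.

The algorithm runs the decoder on every string of the required length, and discards a run if it fails or exceeds its time bound.
In time $2^{\Oh(\sqrt{k})}n^{\Oh(1)}$ this gives a family $\Sfam_0$ which, for a YES-instance, contains the section at every valley.

Now let $x<x'$ be consecutive valleys, and let $\Omega$ be the section at the peak between them.
If $M(x,x')$ is empty, then $\Omega=\Omega_x\cup\Omega_{x'}$.
Otherwise Lemma~\ref{lem:tight}(b) shows that $\Omega=\Omega_x\cup\Omega_{x'}\cup N[v]$ for any $v\in M(x,x')$.
Because the runs of the reference model are sorted, every section between $x$ and $x'$ is the union of $\Omega_x$ or $\Omega_{x'}$ with $\{v_i\in\Omega:i\le j\}$ for some $0\le j\le n$.
For each pair of members of $\Sfam_0$ we put all $\Oh(n^2)$ sets of this form into $\Sfam$.\qed

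\section{Dynamic programming}\label{sec:dp}

The second phase does not depend on $k$.

\begin{theorem}\label{thm:dp}
There is an algorithm that, given a connected graph $G$ and a family $\Sfam$ of subsets of $V$, runs in time $(n+|\Sfam|)^{\Oh(1)}$ and either fails or returns a model for $G$.
If $\Sfam$ contains every section of the reference model, then it returns a model whose graph has the minimum number of edges.
\end{theorem}

\subsection{Arches}

\begin{definition}
The \emph{height} of a gap $p$ is $h(p)=\gamma(\Omega_p)$.
A pair of gaps $p<q$ is an \emph{arch} if $h(r)>\max(h(p),h(q))$ for all $p<r<q$.
\end{definition}

The next lemma is a weighted form of the shifting argument in \cite[Lemmas 7.2--7.4]{BFPP}.

\begin{lemma}\label{lem:shift}
Let $C\subseteq R_p$ be nonempty with $N(C)\subseteq\Omega_p$, and let $e$ be the gap just after the last event of $C$.
Then $h(e)\le h(p)$.
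\end{lemma}

\begin{proof}
Put $h_C(r)=\gamma(\Omega_r\setminus C)$, so that $h_C(p)=h(p)$ and $h_C(e)=h(e)$.
Suppose that $h(e)>h(p)$. Choose $r$ with $p\le r\le e$ that minimizes $h_C(r)$; then $h_C(r)<h_C(e)$.
Move all events of $C$ that lie after $r$ into the gap $r$, keeping their order.
This affects only adjacencies between $C$ and $V\setminus C$. Consider a vertex $u\in C$.
\begin{itemize}
\item If $u\in L_r$, its neighborhood does not change.
\item If $u\in\Omega_r$, it loses its $H$-neighbors in $R_r\setminus C$ and gains none. No edge of $G$ is lost, because $N(C)\subseteq\Omega_p$ avoids $R_r$.
\item If $u\in R_r$, its neighborhood outside $C$ becomes $\Omega_r\setminus C$. This set contains $N(u)\setminus C$, which avoids both $L_r$ and $R_r$. Before the move, $u$ was adjacent to all of $\Omega_y\setminus C$, where $y$ is the gap just after $\omega_u$, and $h_C(y)\ge h_C(r)$.
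\end{itemize}
So we obtain a model for $G$ in which no $u\in C$ has a heavier neighborhood than before.

Let $u$ be the vertex of $C$ that ends last. Since $r<e$, we have $u\notin L_r$.
If $u\in R_r$, its neighborhood becomes strictly lighter, because $y=e$.
If $u\in\Omega_r$, then it loses every vertex of $\Omega_e\setminus\Omega_r$, and this set is nonempty because $h_C(e)>h_C(r)$.
In both cases~\eqref{eq:weight} decreases, a contradiction.
\end{proof}

\begin{lemma}\label{lem:arch}
Let $(p,q)$ be an arch, and let $C\subseteq M(p,q)$ be a component of $G-(\Omega_p\cup\Omega_q)$.
If $N(C)\subseteq\Omega_p$, then the last event before $q$ belongs to $C$.
If $N(C)\subseteq\Omega_q$, then the first event after $p$ belongs to $C$.
\end{lemma}

\begin{proof}
In the first case, the gap $e$ of Lemma~\ref{lem:shift} satisfies $p<e\le q$ and $h(e)\le h(p)$. As $(p,q)$ is an arch, $e=q$. The second case is symmetric.
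\end{proof}

\subsection{States and computation}

\begin{definition}
A \emph{state} is a triple $(A,M,B)$, where $A,B\in\Sfam$ and $M$ is the union of all two-sided components of $G-(A\cup B)$ and at most two other components of this graph.
Its \emph{events} are the ends of $(A\setminus B)\cup M$ and the starts of $(B\setminus A)\cup M$.
A \emph{layout} of the state is an order of its events that becomes a model for $G[A\cup M\cup B]$ when the starts of $A$ are put before it and the ends of $B$ after it.
The \emph{cost} of a layout is the sum, over its starts, of the size of the section just before that start in this model.
\end{definition}

There are $\Oh(n^2|\Sfam|^2)$ states.
We process them by increasing number of events and store at most one layout for each.
For a state with one event, we store that event if it forms a layout.
For a state $(A,M,B)$ with more events, we try all pairs of states of the form $(A,M_1,D)$ and $(D,M_2,B)$.
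Let $C_1,\ldots,C_m$ be the components of $G[M\setminus(M_1\cup D\cup M_2)]$, in any order; possibly $m=0$.
If all of
\begin{equation}\label{eq:split}
(A,M_1,D),\quad(D,C_1,D),\ \ldots,\ (D,C_m,D),\quad(D,M_2,B)
\end{equation}
are states with a layout already stored, we concatenate these layouts and test whether the result is a layout of $(A,M,B)$.
We store the cheapest layout found, if there is one.
Finally, we return the layout stored for $(\emptyset,V,\emptyset)$, or fail if there is none.
All of this takes polynomial time.

Assume now that $\Sfam$ contains every section of $\sigma$.
By Lemmas~\ref{lem:twosided} and~\ref{lem:arch}, the triple $S(p,q)=(\Omega_p,M(p,q),\Omega_q)$ is a state for every arch $(p,q)$.
Its events are exactly those between $p$ and $q$, and the part $\sigma[p,q]$ of $\sigma$ between these gaps is one of its layouts.

\begin{lemma}\label{lem:dp}
For every arch $(p,q)$, a layout is stored for $S(p,q)$, and its cost is at most that of $\sigma[p,q]$.
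\end{lemma}

\begin{proof}
We use induction on $q-p$. The case $q-p=1$ is immediate.
Otherwise let $r_0<\cdots<r_m$ be all the gaps of minimum height among those strictly between $p$ and $q$.
Distinct sets have distinct weights, so these gaps have the same section $D$.
The pairs $(p,r_0)$, $(r_m,q)$ and $(r_{i-1},r_i)$ for $1\le i\le m$ are shorter arches.
Put $M_1=M(p,r_0)$, $M_2=M(r_m,q)$ and $C_i=M(r_{i-1},r_i)$.

The events between $r_{i-1}$ and $r_i$ are exactly the events of $C_i$, so $C_i$ is nonempty.
By Lemma~\ref{lem:twosided} it is a union of components of $G-D$. By Lemma~\ref{lem:arch} each of these components owns the last event before $r_i$, so there is only one.
Moreover, every vertex of $M(p,q)\setminus D$ lies in exactly one of $M_1,C_1,\ldots,C_m,M_2$.
Hence $C_1,\ldots,C_m$ are the components of $G[M(p,q)\setminus(M_1\cup D\cup M_2)]$.
The states of the shorter arches thus form a sequence~\eqref{eq:split} that the algorithm tries, up to the order of the sets $C_i$.

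In $\sigma$, replace the part inside each shorter arch by the layout stored for its state, which exists by induction.
Two events change their relative order only if they lie in the same part, so the result is a model for $G$.
It remains a model if we permute the parts belonging to $C_1,\ldots,C_m$, because there are no edges between these sets.
The sections at $p$ and $q$ do not change, and the section between any two consecutive parts is $D$.
So the concatenation formed by the algorithm is a layout of $S(p,q)$, and its cost is the sum of the costs of its parts.
By induction this is at most the cost of $\sigma[p,q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
A layout of $(\emptyset,V,\emptyset)$ is a model for $G$. Its cost is the number of edges of its graph, as each edge is counted at the later of the two starts.
Since $G$ is connected, the only empty sections of $\sigma$ are at the gaps $0$ and $2n$.
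So $(0,2n)$ is an arch, and Lemma~\ref{lem:dp} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Preprocess the instance as in Section~\ref{sec:prelims}, compute $\Sfam$ by Theorem~\ref{thm:sections}, and run the algorithm of Theorem~\ref{thm:dp}.
Accept if it returns a model whose graph has at most $|E(G)|+k$ edges.
Such a model yields a solution, and for a YES-instance one is always found.
The running time is $2^{\Oh(\sqrt{k})}n^{\Oh(1)}$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by a reduction from \textsc{Max Cut} in the following form.
Given a loopless multigraph $J$ with $\nu$ vertices and $m\ge1$ edges, and an integer $0\le\rho\le m$, decide whether $J$ has a $2$-coloring with at most $\rho$ monochromatic edges.
Under ETH this problem has no $2^{o(\nu+m)}$-time algorithm.
This follows from the Sparsification Lemma~\cite{IPZ} and the standard linear-size reductions through \textsc{Not-All-Equal 3-SAT}~\cite[Chapter 9]{Pap}.
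The construction uses large blocks of vertices to make certain adjacencies too costly, a common device that also appears in~\cite{CS}.

\subsection{Construction}

Let $e_1,\ldots,e_m$ be the edges of $J$, and identify its vertices with the numbers $2m+1,\ldots,2m+\nu$. Put
\[
k_0=\sum_{ab\in E(J)}2(a+b-4),\qquad k=k_0+(2m+1)\rho.
\]
The graph $G$ has three kinds of vertices.
\begin{itemize}
\item For each $1\le i\le2m+\nu$ there are two \emph{literals} $x_i$ and $\bar{x}_i$ of \emph{level} $i$.
\item For each literal $u$ there is a \emph{block} $P_u$ of $k+1$ vertices. They are adjacent to $u$ and to all literals of smaller level, and to no other literal.
\item For each edge $e_j=ab$ with $a<b$ and each $i\in\{j,2m+1-j\}$ there are two \emph{connectors}. Among the literals, one of them is adjacent exactly to $x_a$ and $x_i$, and the other exactly to $\bar{x}_b$ and $x_i$.
\end{itemize}
The literals form an independent set and all other vertices form a clique $Q$.
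Thus $G$ is a split graph of polynomial size, and $k=\Oh((\nu+m)^2)$.

\subsection{Correctness}

A \emph{placement} assigns each literal to the left or the right side, with $x_i$ and $\bar{x}_i$ on opposite sides for every $i$.
Consider a connector whose two literals have levels $a>i$.
Its \emph{charge} is $a-2$ if they are on the same side, and $a-2+i$ otherwise.

\begin{lemma}\label{lem:placement}
$(G,k)$ is a YES-instance if and only if some placement has total charge at most $k$.
\end{lemma}

\begin{proof}
Given a placement, represent a literal of level $i$ by the point $-i$ or $i$, according to its side.
Represent each vertex of $Q$ by the smallest interval that contains $0$ and all literals adjacent to it.
The interval of a block vertex contains no further literal. The number of further literals in the interval of a connector equals its charge.
So the number of added edges is the total charge.

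Conversely, take a model for $G$ whose graph $H'$ has at most $k$ added edges.
Pairwise intersecting intervals have a common point, so $Q\subseteq\Omega_p$ for some gap $p$ of this model.
Blocks have $k+1$ vertices. Hence a literal that is adjacent in $H'$ to a whole block is already adjacent to it in $G$.
In particular no literal lies in $\Omega_p$, since it is not adjacent in $G$ to the block of the other literal of its level.

Let $u,u'\in L_p$ be literals such that $u$ ends before $u'$.
Every neighbor of $u$ in $Q$ is then adjacent to $u'$ in $H'$.
Applied to $P_u$, this shows that $u'$ has a smaller level than $u$.
The symmetric statement holds in $R_p$.
It follows that $L_p$ and $R_p$ define a placement.
It also follows that a connector adjacent to a literal of level $a$ is adjacent in $H'$ to all $a$ literals of level at most $a$ on that side.
So the number of added edges between a connector and the literals is at least its charge.
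\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The terms $a-2$ in the charges add up to $k_0$.
Fix the sides of the literals $x_a$ with $a\in V(J)$, and view them as a $2$-coloring of $J$.
Each level $i\le2m$ is used by exactly one edge, so we can minimize the remaining charge for each edge $e_j=ab$ separately.

If $e_j$ is not monochromatic, then $x_a$ and $\bar{x}_b$ are on the same side. Placing $x_j$ and $x_{2m+1-j}$ on this side adds nothing.
If $e_j$ is monochromatic, then $x_a$ and $\bar{x}_b$ are on opposite sides. For each $i\in\{j,2m+1-j\}$, exactly one of the two connectors then pays an extra $i$, wherever $x_i$ is placed. This adds $2m+1$ in total.

So the least total charge is $k_0+(2m+1)\rho^*$, where $\rho^*$ is the least number of monochromatic edges in a $2$-coloring of $J$.
By Lemma~\ref{lem:placement}, $(G,k)$ is a YES-instance if and only if $\rho^*\le\rho$.
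Since $\sqrt{k}=\Oh(\nu+m)$, an algorithm with running time $2^{o(\sqrt{k})}n^{\Oh(1)}$ would solve \textsc{Max Cut} in time $2^{o(\nu+m)}$.
\end{proof}

\section{Conclusions}\label{sec:conc}

Under ETH, the best possible dependence on $k$ for \icname is $2^{\Theta(\sqrt{k})}$. We close with two questions.

The first concerns the polynomial factor, which we have not tried to optimize.
Is there an algorithm that combines the dependence $2^{\Oh(\sqrt{k})}$ with the linear dependence on the size of the graph achieved in~\cite{Cao}?

The second is whether \textsc{Chordal Completion} can also be solved in time $2^{\Oh(\sqrt{k})}n^{\Oh(1)}$.
Lemmas~\ref{lem:list} and~\ref{lem:container} use the fact that a wall has only two sides. A separator in a chordal graph may have arbitrarily many, so the argument does not transfer directly.

\begin{thebibliography}{99}

\bibitem{BCKMP}
I.~Bliznets, M.~Cygan, P.~Komosa, L.~Mach, and M.~Pilipczuk.
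Lower bounds for the parameterized complexity of Minimum Fill-in and other completion problems.
\emph{ACM Trans. Algorithms}, 16(2), 2020. arXiv:1508.05282.

\bibitem{BFPP}
I.~Bliznets, F.~V. Fomin, M.~Pilipczuk, and M.~Pilipczuk.
Subexponential parameterized algorithm for Interval Completion.
\emph{ACM Trans. Algorithms}, 14(3):35:1--35:62, 2018.
Lemma numbers refer to arXiv:1402.3473.

\bibitem{BT}
V.~Bouchitt\'e and I.~Todinca.
Treewidth and minimum fill-in: grouping the minimal separators.
\emph{SIAM J. Comput.}, 31(1):212--232, 2001.

\bibitem{Cao}
Y.~Cao.
Linear recognition of almost interval graphs.
In \emph{SODA}, 2016.

\bibitem{CS}
Y.~Cao and R.~B. Sandeep.
Minimum fill-in: inapproximability and almost tight lower bounds.
In \emph{SODA}, pages 875--880, 2017. arXiv:1606.08141.

\bibitem{Feige}
U.~Feige.
Faster FAST (Feedback Arc Set in Tournaments).
arXiv:0911.5094, 2009.

\bibitem{FV}
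F.~V. Fomin and Y.~Villanger.
Subexponential parameterized algorithm for minimum fill-in.
\emph{SIAM J. Comput.}, 42(6):2197--2216, 2013.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{KST}
H.~Kaplan, R.~Shamir, and R.~E. Tarjan.
Tractability of parameterized completion problems on chordal, strongly chordal, and proper interval graphs.
\emph{SIAM J. Comput.}, 28(5):1906--1922, 1999.

\bibitem{KS}
M.~Karpinski and W.~Schudy.
Faster algorithms for feedback arc set tournament, Kemeny rank aggregation and betweenness tournament.
In \emph{ISAAC}, 2010.

\bibitem{Pap}
C.~H. Papadimitriou.
\emph{Computational Complexity}.
Addison-Wesley, 1994.

\bibitem{SBX}
Z.~Sheng, T.~Bai, and M.~Xiao.
Polynomial kernels for Interval Completion.
arXiv:2610.10319, 2026.

\bibitem{VHPT}
Y.~Villanger, P.~Heggernes, C.~Paul, and J.~A. Telle.
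Interval completion is fixed parameter tractable.
\emph{SIAM J. Comput.}, 38(5):2007--2020, 2009.

\end{thebibliography}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:twosided}]
The set $M(p,q)$ avoids $A\cup B$.
Every vertex outside $A\cup B$ lies in exactly one of $L_p$, $M(p,q)$ and $R_q$, and no edge joins two of these sets.
So each component $C$ of $G-(A\cup B)$ is contained in one of them.
Suppose that $C\subseteq L_p$. A neighbor of $C$ in $B$ lies neither in $R_p$ nor in $L_q\supseteq L_p$, so it lies in $\Omega_p\subseteq A$. Hence $N(C)\subseteq A$.
Symmetrically, $C\subseteq R_q$ implies $N(C)\subseteq B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
For (a), the inclusion $N(L_x)\subseteq\Omega_x$ holds at every gap.
Suppose that $w\in\Omega_x$ has no neighbor in $L_x$, and move $\alpha_w$ into the gap $x$.
This adds no edge to $H$ and removes only edges between $w$ and $L_x$, so it gives a model for $G$.
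The edge between $w$ and the vertex that ends just before $x$ is removed, which contradicts the minimality of $H$.
The argument for $R_x$ is symmetric.

For (b), permute the two runs so that $\alpha_w$ directly precedes $\omega_v$.
If $w\notin N[v]$, exchanging these two events gives a model for $G$ whose graph is $H$ without the edge $vw$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Move all events of $C$ into the gap $z$, keeping their order.
Adjacencies inside $C$ and inside $V\setminus C$ do not change, and every vertex of $C$ gets the neighborhood $\Omega_z\setminus C$ outside $C$.
This set contains $N(C)$, so we obtain a model for $G$.
If $|N_H(u)\setminus C|>|\Omega_z|$ held for all $u\in C$, its graph would have fewer edges than $H$.
\end{proof}

\end{document}
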